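\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks]{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title{Tight Space Bounds for Steiner Mincut Sensitivity Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be an undirected weighted graph on $n$ vertices, let $S\subseteq V$ be a Steiner set, and let $k=n-|S|$. A Sensitivity Oracle for Steiner mincut reports a Steiner mincut and its capacity after the capacity of one edge changes by a given amount. Bhanja [ISAAC 2024] gave an oracle for capacity reductions that occupies $\Oh(n(k+1))$ words, and asked for a matching lower bound. We determine the space complexity of the problem for every size of the Steiner set. For polynomially bounded integer capacities, it is
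\[\Theta(n\log n+k^2)\ \text{bits}.\]
\begin{enumerate}
\item \textbf{Sensitivity Oracle:} For arbitrary nonnegative capacities, $\Oh(n+k^2/\log n)$ words suffice to report the new capacity in $\Oh(1)$ time and a new Steiner mincut $C$ in $\Oh(|C|)$ time. The oracle also handles capacity increases and edge insertions.
\item \textbf{Lower Bound:} Reporting a cut after an edge failure requires $\Omega(n\log n+k^2)$ bits, for any query time, even when the capacity of the failed edge is given. An oracle that may also look up $\Oh(k)$ capacities of $G$ per query still needs $\Omega(k^2)$ bits.
\end{enumerate}
Thus linear space, previously known for constant $k$, is achievable exactly when $k=\Oh(\sqrt{n\log n})$. The oracle rests on a structural theorem: any Gomory--Hu tree can be completed by at most $k$ cuts, no two of which cross on $S$, to a family that contains a least Steiner cut separating each pair of vertices.
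\end{abstract}

\section{Introduction}\label{sec:intro}
A \emph{Sensitivity Oracle} stores enough about a graph to report the solution of a fixed problem after a small change, without solving the problem again. For minimum cuts, the aim is an oracle that is much smaller than the graph and whose query time is proportional to its output. This article studies such oracles for Steiner mincut in weighted graphs.

Let $G=(V,E)$ be an undirected graph on $n$ vertices with nonnegative capacities $w$. We set $w(u,v)=0$ when $(u,v)$ is not an edge. A set $C\subseteq V$ \emph{separates} $u$ and $v$ if it contains exactly one of them. Its \emph{capacity} $c(C)$ is the total capacity of the edges whose endpoints it separates; these edges \emph{contribute} to $C$. The sets $C$ and $\overline C=V\setminus C$ are the two sides of the same cut. Fix a set $S\subseteq V$ of at least two \emph{Steiner vertices}. Throughout,
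\[k=n-|S|\]
is the number of nonSteiner vertices.

\begin{definition}[Steiner cut]
A set $C\subset V$ is a Steiner cut if both $C$ and $\overline C$ meet $S$. An $S$-mincut is a Steiner cut of least capacity, and $\lambda_S$ denotes that capacity.
\end{definition}

Global mincut is the case $k=0$, and $(s,t)$-mincut is the case $k=n-2$.

\begin{definition}[single edge Sensitivity Oracle]
A query is a triple $(u,v,\Delta)$ with $u\ne v$ and $\Delta\ge -w(u,v)$. The oracle must report an $S$-mincut, and its capacity, in the graph obtained from $G$ by adding $\Delta$ to $w(u,v)$. The query with $\Delta=-w(u,v)$ is the failure of edge $(u,v)$.
\end{definition}

As in \cite{BB24,Bha24}, the inequality $\Delta\ge -w(u,v)$ is a promise, which the oracle need not verify. Some such promise is unavoidable: if the capacity of the failed edge is not supplied, then $\Omega(n^2)$ bits are needed for every size of $S$ \cite{Bha24}.

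For $|S|=2$, an $\Oh(n^2)$ space oracle follows from the Ancestor tree of Cheng and Hu \cite{CH91,AFLR19}. Bhanja \cite{Bha24} treated arbitrary Steiner sets. For $\Delta\le0$, the main theorem of \cite{Bha24} reports the capacity in $\Oh(1)$ time using $\Oh(n)$ words, and a cut $C$ in $\Oh(|C|)$ time using $\Oh(n(k+1))$ words. To our knowledge, this is the best bound known for weighted graphs. That paper leaves open whether there is a matching lower bound when the capacity of the failed edge is known. Meanwhile, linear space has been achieved for unit capacity changes, even for all-pairs mincuts \cite{BKP26,BPP26b}. So the answer could have been anywhere between $n$ and $n(k+1)$ words.

\begin{question}\label{q:main}
As a function of $n$ and $|S|$, how much space is necessary and sufficient to report an $S$-mincut after a given change in the capacity of one edge?
\end{question}

\subsection{Our Results}
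We answer Question~\ref{q:main} up to a constant factor for all $2\le|S|\le n$. We use the word RAM with $\Theta(\log n)$-bit words. As usual, a capacity occupies one word and can be added or compared in constant time. Our oracle stores only $\Oh(n)$ capacity values. Logarithms are in base two.

\begin{theorem}[Sensitivity Oracle for Steiner Mincut]\label{thm:main}
For every undirected weighted graph $G$ and Steiner set $S$, there is a data structure of $\Oh(n+k^2/\log n)$ words with the following property. Given a query $(u,v,\Delta)$, where $\Delta$ may have either sign, it finds in $\Oh(1)$ time the new capacity of $S$-mincut and a pointer to a new $S$-mincut $C$. From this pointer it can
\begin{enumerate}
\item report $|C|$, and decide whether a given vertex lies in $C$, in $\Oh(1)$ time, and
\item list $C$ in $\Oh(|C|)$ time, or $\overline C$ in $\Oh(|\overline C|)$ time.
\end{enumerate}
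The data structure can be built in polynomial time. For polynomially bounded integer capacities, it occupies $\Oh(n\log n+k^2)$ bits.
\end{theorem}

For example, at $k=\sqrt n$ the space drops from $\Oh(n^{3/2})$ to $\Oh(n)$ words. At $k=\Theta(n)$ the saving is only a logarithmic factor. The next theorem shows that no further saving is possible for any $k$.

\begin{theorem}[Lower Bound for Reporting Cut]\label{thm:lb}
For all $0\le k\le n-2$, any data structure that reports an $S$-mincut after the failure of an edge must occupy $\Omega(n\log n+k^2)$ bits in the worst case, whatever its query time. This holds even if the failed edge is promised to exist, its capacity is given with the query, and all capacities are integers of size $\Oh(n^2)$.
\end{theorem}

Theorem~\ref{thm:lb} settles the open problem of \cite{Bha24} stated above. In particular, it rules out subquadratic space for $(s,t)$-mincut. One could also interpret ``known capacities'' more generously, by letting the oracle read $G$ without being charged for storing it. This does not remove the term $k^2$ unless queries become slower.

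\begin{theorem}[Lower Bound with Access to the Graph]\label{thm:access}
Let $k\le T\le k^2/400$ with $k\ge1$. Consider a deterministic oracle that stores $R$ bits and reports an $S$-mincut after the failure of an edge of given capacity. Suppose that in each query it may read its own memory freely and look up $w(x,y)$ for at most $T$ pairs $x,y$. Then $R=\Omega(k^3/T)$ in the worst case.
\end{theorem}

Finally, a short argument shows that these results are specific to one edge.

\begin{theorem}[Lower Bound for Two Failures]\label{thm:two}
For every size of $S$, reporting the capacity of $S$-mincut after the failure of two edges of given capacities requires $\Omega(n^2\log n)$ bits in the worst case.
\end{theorem}

Two facts lead to Theorem~\ref{thm:main}. First, a Gomory--Hu tree lacks at most $k$ of the cuts that are needed for capacity reductions. Second, these $k$ cuts can be uncrossed on $S$, although not on $V$. Their Steiner vertices then fit in one laminar family, and each cut needs only $k$ more bits for its nonSteiner vertices. Unlike \cite{Bha24}, the argument does not classify the edges by their endpoints, and it does not use the vitality of an edge.

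\subsection{Related Works}
Cheng and Hu \cite{CH91} and Hassin \cite{Has88} showed that, for an arbitrary cost function on cuts, $n-1$ cuts include a cheapest separating cut for every pair. We locate the relevant cut with a tree of the kind used in \cite{CH91,BB24,Bha24}. The Gomory--Hu tree \cite{GH61} was used in \cite{Bha24} for edges with both endpoints in $S$. Our uncrossing step adapts the one of Gomory and Hu to Steiner cuts. For $|S|=2$, Baswana and Bhanja \cite{BB24} handle changes of both signs in $\Oh(n^2)$ space, even in directed graphs.

For unit changes, the Connectivity Carcass of Dinitz and Vainshtein \cite{DV00} leads to an $\Oh(n)$ space oracle for Steiner mincut \cite{BP22}. Recent work gives $\Oh(n)$ space structures for single-source mincuts \cite{BPP26a} and for all-pairs mincuts \cite{BKP26,BPP26b}. These represent cuts that are already minimum for some pair of terminals in $G$. After a heavy edge fails, the new mincut need not be such a cut. For two failures in unweighted multigraphs, Bhanja \cite{Bha25} reports a Steiner mincut using $\Oh(n(k+1))$ space, and its capacity using $\Oh(n+k^2)$ space. Theorem~\ref{thm:two} excludes a weighted analogue of those bounds.

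Our lower bound graph builds on a known construction that places a bipartite graph between two terminals and balances the capacities. That construction is implicit in \cite{BBP23,Bha25} and is spelled out in \cite{BPP26b}, where the query prescribes the sides of two vertices. We add edges that act as thresholds, so that a single failure reveals a whole row of the bipartite graph. The model of Theorem~\ref{thm:access} is that of \emph{systematic} data structures. Chakraborty, Kamma and Larsen \cite{CKL18} proved a tradeoff of the same form for Boolean matrix-vector multiplication. Our proof uses a direct product bound for the OR function, a known tool for such tradeoffs \cite{KSW07}; we prove the version that we need.

\subsection{Organization of the Article}
Section~\ref{sec:prelim} collects the preliminaries. Section~\ref{sec:structure} proves the structural theorem. Section~\ref{sec:decrease} derives the oracle for capacity reductions, and Section~\ref{sec:increase} extends it to increases. Section~\ref{sec:lb} contains the lower bounds. Section~\ref{sec:conclusion} lists two open problems.

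\section{Preliminaries}\label{sec:prelim}
The first definition extends the notion of a mincut for an edge \cite{Bha24} to arbitrary pairs.

\begin{definition}[Mincut for a pair]
For distinct $u,v\in V$, let $\mu(u,v)$ be the least capacity of a Steiner cut that separates $u$ and $v$. A Steiner cut that separates $u$ and $v$ and has this capacity is a mincut for $\{u,v\}$.
\end{definition}

Such a cut always exists. If one of $u,v$ is a Steiner vertex, its singleton is a Steiner cut separating them. Otherwise $\{u,s\}$ is one, for any $s\in S$. The complement of a mincut for $\{u,v\}$ is again a mincut for $\{u,v\}$.

\begin{definition}[$S$-crossing cuts]
The trace of $A\subseteq V$ is $A\cap S$. Sets $A$ and $B$ are said to $S$-cross if each of $A\cap B$, $A\setminus B$, $B\setminus A$ and $\overline{A\cup B}$ meets $S$.
\end{definition}

Complementing either set does not affect whether they $S$-cross. A family of sets is \emph{laminar} if any two members are disjoint or nested.

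\begin{lemma}[Sub-modularity of Cuts \cite{Lov}]\label{lem:sub}
For all $A,B\subseteq V$,
\begin{enumerate}
\item $c(A)+c(B)\ge c(A\cap B)+c(A\cup B)$, and
\item $c(A)+c(B)\ge c(A\setminus B)+c(B\setminus A)$.
\end{enumerate}
\end{lemma}

Deleting an edge from a tree on $V$ splits $V$ into the two sides of a \emph{fundamental cut}.

\begin{theorem}[Gomory--Hu Tree \cite{GH61}]\label{thm:gh}
One can compute in polynomial time a tree on $V$ with the following property. For all distinct $x,y\in V$, one of its fundamental cuts has the least capacity in $G$ among all sets separating $x$ and $y$.
\end{theorem}

Fix such a tree, and let $\cG$ be the family of those fundamental cuts that are Steiner cuts. Every set that separates two Steiner vertices is a Steiner cut. Hence $\cG$ has the following property.

\begin{lemma}\label{lem:gh}
If a set of capacity at most $\tau$ separates $x,y\in S$, then so does a cut in $\cG$ of capacity at most $\tau$.
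\end{lemma}

\section{Completing a Gomory--Hu Tree with $k$ Cuts}\label{sec:structure}
This section proves the structural result on which the oracle is based.

\begin{theorem}[Completion Theorem]\label{thm:structure}
There is a family $\cK$ of at most $k$ Steiner cuts, no two of which $S$-cross, such that $\cG\cup\cK$ contains a mincut for every pair of vertices. It can be computed in polynomial time.
\end{theorem}

We build $\cK$ greedily, as in Algorithm~\ref{alg:complete}. We first show that Step~\ref{step:choose} can always be carried out, and then that it is carried out at most $k$ times.

\begin{algorithm}[ht]
\caption{Construction of $\cK$}\label{alg:complete}
\begin{algorithmic}[1]
\State $\cK\gets\emptyset$
\For{each pair $\{u,v\}$, in nondecreasing order of $\mu(u,v)$}
  \If{$\cG\cup\cK$ contains no mincut for $\{u,v\}$}
    \State add to $\cK$ a mincut for $\{u,v\}$ that $S$-crosses no member of $\cK$ \label{step:choose}
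  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Uncrossing on the Steiner Set}

\begin{lemma}[\textsc{Uncrossing Property}]\label{lem:uncross}
Let $\cK$ be a family of cuts, no two of which $S$-cross. Suppose that each of them is a mincut for some pair and that none of them separates $u$ and $v$. Then some mincut for $\{u,v\}$ $S$-crosses no member of $\cK$.
\end{lemma}
\begin{proof}
Let $C$ be a mincut for $\{u,v\}$ that $S$-crosses some $B\in\cK$. We find a mincut for $\{u,v\}$ that $S$-crosses fewer members of $\cK$. Repeating this step proves the lemma.

Complementing $B$ if necessary, assume $u,v\notin B$. Let $B$ be a mincut for $\{y,z\}$, with $y\in B$ and $z\notin B$. Complementing $C$ if necessary, assume $y\in C$. Since $B$ and $C$ $S$-cross, both $C\cap B$ and $C\cup B$ are Steiner cuts. The cut $C\cap B$ separates $y$ and $z$, so $c(C\cap B)\ge c(B)$. By Lemma~\ref{lem:sub}(1), $c(C\cup B)\le c(C)$. Since $u,v\notin B$, the cut $C\cup B$ separates $u$ and $v$. It is therefore a mincut for $\{u,v\}$.

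It remains to count crossings, which is a standard argument. The cut $C\cup B$ does not $S$-cross $B$. We claim that every $B'\in\cK$ that $S$-crosses $C\cup B$ also $S$-crosses $C$. Since $B'$ and $B$ do not $S$-cross, we may complement $B'$ so that its trace is contained in $B$ or is disjoint from $B$. In the first case $B'$ does not $S$-cross $C\cup B$. In the second case,
\[
B'\cap C\cap S=B'\cap(C\cup B)\cap S\ne\emptyset,\qquad
(B'\setminus C)\cap S=\bigl(B'\setminus(C\cup B)\bigr)\cap S\ne\emptyset .
\]
Moreover, $C\setminus B'$ contains the Steiner vertices of $C\cap B$, and $\overline{C\cup B'}$ contains those of $B\setminus C$. Both of these sets have Steiner vertices, so $B'$ $S$-crosses $C$.
\end{proof}

Suppose Algorithm~\ref{alg:complete} reaches Step~\ref{step:choose} with the pair $\{u,v\}$. Each current member of $\cK$ is a Steiner cut of capacity at most $\mu(u,v)$. If one of them separated $u$ and $v$, it would be a mincut for $\{u,v\}$ and the step would not have been reached. So Lemma~\ref{lem:uncross} applies, and the required cut exists.

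\subsection{Bounding the Number of Added Cuts}
A family $\cF$ of cuts partitions $V$ into \emph{classes}: two vertices share a class if no member of $\cF$ separates them. Let $\Phi(\cF)$ be the number of classes that contain no Steiner vertex. Clearly $0\le\Phi(\cF)\le k$. Adding cuts to $\cF$ refines the partition, so it never decreases $\Phi$.

\begin{lemma}[\textsc{Counting Property}]\label{lem:count}
Algorithm~\ref{alg:complete} adds at most $k$ cuts.
\end{lemma}
\begin{proof}
Let $C_1,\dots,C_r$ be the added cuts in order, and let $C_i$ be added for the pair $\{u_i,v_i\}$. Define
\[
\cF_i=\{A\in\cG: c(A)\le c(C_i)\}\cup\{C_1,\dots,C_{i-1}\}.
\]
The capacities $c(C_i)$ are nondecreasing, so $\cF_i\cup\{C_i\}\subseteq\cF_{i+1}$ for $i<r$. It therefore suffices to prove that $\Phi(\cF_i\cup\{C_i\})\ge\Phi(\cF_i)+1$ for every $i$.

Every member of $\cF_i$ is a Steiner cut of capacity at most $\mu(u_i,v_i)$, and none is a mincut for $\{u_i,v_i\}$. Hence $u_i$ and $v_i$ lie in one class $U$ of $\cF_i$. The cut $C_i$ splits $U$ into two nonempty parts. These parts cannot both contain Steiner vertices. Indeed, if $C_i$ separated $x,y\in U\cap S$, then by Lemma~\ref{lem:gh} so would a member of $\cF_i$, contrary to the definition of $U$.

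If $U$ meets $S$, the split therefore creates a class without Steiner vertices. If $U$ does not meet $S$, the split replaces one such class by two. Splitting other classes cannot decrease $\Phi$. In both cases $\Phi$ increases.
\end{proof}

By construction, the final family $\cG\cup\cK$ contains a mincut for every pair. For the running time, note that a mincut for $\{u,v\}$ is the best of the minimum cuts between $\{u,x\}$ and $\{v,y\}$, taken over all $x,y\in S$ for which these two sets are disjoint. The proof of Lemma~\ref{lem:uncross} then uncrosses it in at most $k$ steps. This proves Theorem~\ref{thm:structure}.

\section{An $\Oh(n+k^2/\log n)$ Space Oracle for Capacity Reductions}\label{sec:decrease}
The oracle has two parts. One stores the cuts of Theorem~\ref{thm:structure}, and the other finds the right cut for a query.

\subsection{Storing the Cuts}
Call a family of nonempty subsets of $V$ \emph{almost laminar} if it is the union of a laminar family and at most $k$ further sets whose traces form a laminar family on $S$.

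\begin{lemma}\label{lem:store}
An almost laminar family can be stored in $\Oh(n+k^2/\log n)$ words so that a pointer to any member $C$ supports operations (1) and (2) of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
A laminar family on $V$ has $\Oh(n)$ members. A depth-first traversal of its containment forest orders $V$ so that each member is an interval. We store this order, the position of each vertex in it, and the ends of each interval. All the operations are then immediate, since the complement of an interval consists of at most two intervals.

The traces of the further sets are stored in the same way, using an order of $S$. It remains to store $C\setminus S$ and $\overline C\setminus S$ for each of the at most $k$ further sets $C$. Number the nonSteiner vertices $1,\dots,k$, and write each of these two sets as a vector of $k$ bits. Divide the vector into blocks of $\lceil\frac12\log n\rceil$ bits, and keep a list of the indices of its nonzero blocks. Together with $|C|$, this takes $\Oh(1+k/\log n)$ words for each $C$. One shared table with $\Oh(\sqrt n)$ entries gives the position of the lowest $1$ in a block. Membership now takes $\Oh(1)$ time. Scanning only the nonzero blocks lists the set in constant time per vertex. The total space is $\Oh(n+k(1+k/\log n))$ words.
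\end{proof}

Fix $s_0\in S$, and represent each cut of $\cG\cup\cK$ by its side that avoids $s_0$. The members of $\cG$ become vertex sets of subtrees of the Gomory--Hu tree rooted at $s_0$, so they form a laminar family. For $A,B\in\cK$, the set $\overline{A\cup B}$ contains $s_0$. Since $A$ and $B$ do not $S$-cross, one of $A\cap B$, $A\setminus B$, $B\setminus A$ avoids $S$. Thus their traces are disjoint or nested. So $\cG\cup\cK$ is almost laminar, and Lemma~\ref{lem:store} applies.

\subsection{Finding a Mincut for a Pair}
\paragraph*{Construction of tree $\cT$:} Following \cite{CH91}, we build a binary tree whose nodes correspond to subsets of $V$. The root corresponds to $V$, and singletons are leaves. At a node with set $U$, where $|U|\ge2$, choose a cut $A$ of least capacity among the cuts of $\cG\cup\cK$ that split $U$. One exists by Theorem~\ref{thm:structure}. The node stores $c(A)$ and a pointer to $A$, and its children correspond to $U\cap A$ and $U\setminus A$. The sets $U$ themselves are not stored. The tree has $2n-1$ nodes. With $\Oh(n)$ additional words, it answers lowest common ancestor queries in $\Oh(1)$ time \cite{HT84}.

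\begin{lemma}\label{lem:lca}
The cut stored at the lowest common ancestor of the leaves $u$ and $v$ in $\cT$ is a mincut for $\{u,v\}$.
\end{lemma}
\begin{proof}
Let $U$ and $A$ be the set and the cut of this node. Then $u,v\in U$, and $A$ is a Steiner cut separating them. The family $\cG\cup\cK$ contains a mincut for $\{u,v\}$, and this cut splits $U$. Hence $c(A)\le\mu(u,v)$.
\end{proof}

\paragraph*{Answering a query with $\Delta\le0$:} We also store one $S$-mincut $C_0$ of $G$ and its capacity $\lambda_S$. After the change, a Steiner cut separating $u$ and $v$ has capacity at least $\mu(u,v)+\Delta$. Every other Steiner cut has capacity at least $\lambda_S$. If $\mu(u,v)+\Delta\le\lambda_S$, the cut of Lemma~\ref{lem:lca} is therefore a new $S$-mincut. Otherwise $\mu(u,v)>\lambda_S$, so $C_0$ does not separate $u$ and $v$, and it remains an $S$-mincut of capacity $\lambda_S$. This proves Theorem~\ref{thm:main} for $\Delta\le0$.

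\begin{remark}
If the capacity of the failed edge is not given, store one bit per pair that records whether $\mu(u,v)-w(u,v)\le\lambda_S$. No capacity values are then needed to report a cut, and the space is $\Oh(n^2)$ bits. This matches the lower bound of \cite{Bha24} for that setting.
\end{remark}

\section{Extension to Capacity Increases and Insertions}\label{sec:increase}
Let $\Delta>0$. If $C_0$ does not separate $u$ and $v$, it remains an $S$-mincut. Otherwise we must compare it with the best Steiner cut that does \emph{not} separate $u$ and $v$. We show that one stored cut per vertex is enough for this, and that these cuts are again almost laminar.

\begin{definition}[Avoiding cut]
For $x\in V$, let $P(x)\in\{C_0,\overline{C_0}\}$ be the side containing $x$. A candidate for $x$ is a subset of $P(x)\setminus\{x\}$ that meets $S$. The avoiding cut $X_x$ is a candidate of least capacity and, subject to that, of least size. If $x$ has no candidate, then $X_x$ is undefined and we write $c(X_x)=\infty$.
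\end{definition}

Every candidate is a Steiner cut, because $\overline{P(x)}$ meets $S$. If $C_0$ separates $u$ and $v$, then $X_u$ and $X_v$ contain neither $u$ nor $v$. To compute $X_x$, find for each Steiner vertex $y\in P(x)\setminus\{x\}$ the inclusion-minimal minimum cut that contains $y$ and avoids $\overline{P(x)}\cup\{x\}$, and keep the best one.

\begin{lemma}\label{lem:avoid}
Suppose $C_0$ separates $u$ and $v$. Every Steiner cut $A$ that does not separate them satisfies $c(A)\ge\min\{c(X_u),c(X_v)\}$.
\end{lemma}
\begin{proof}
Complementing $A$ if necessary, assume $u,v\notin A$. We claim that for some $P\in\{C_0,\overline{C_0}\}$, both $A\cap P$ and $\overline{A\cup P}$ meet $S$. Suppose this fails for $P=C_0$, so that $A\cap C_0$ or $\overline{A\cup C_0}$ avoids $S$. Each of $A,\overline A,C_0,\overline{C_0}$ meets $S$. So in either case both $A\setminus C_0$ and $C_0\setminus A$ meet $S$, which is the claim for $P=\overline{C_0}$.

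For this $P$, the set $A\cup P$ is a Steiner cut, so $c(A\cup P)\ge\lambda_S=c(P)$. Lemma~\ref{lem:sub}(1) gives $c(A\cap P)\le c(A)$. Finally, $A\cap P$ is a candidate for whichever of $u,v$ lies in $P$.
\end{proof}

\begin{lemma}[\textsc{Laminarity Property}]\label{lem:avoidlaminar}
The traces of all avoiding cuts form a laminar family on $S$. The avoiding cuts of the Steiner vertices form a laminar family on $V$.
\end{lemma}
\begin{proof}
Let $X=X_x$ and $Y=X_y$ intersect. Then $P(x)=P(y)$. Suppose that both $X\setminus Y$ and $Y\setminus X$ meet $S$. They are then candidates for $x$ and $y$ respectively, and they are proper subsets of $X$ and $Y$. So $c(X\setminus Y)>c(X)$ and $c(Y\setminus X)>c(Y)$, contradicting Lemma~\ref{lem:sub}(2). Hence the traces are nested, say $X\cap S\subseteq Y\cap S$. This proves the first assertion.

Now let $x,y\in S$. Since $y\notin Y$, the nesting of the traces gives $y\notin X$. Thus $X\cup Y$ is a candidate for $y$, and $c(X\cup Y)\ge c(Y)$. By Lemma~\ref{lem:sub}(1), $c(X\cap Y)\le c(X)$. The set $X\cap Y$ contains the trace of $X$, so it is a candidate for $x$. By the choice of $X$, we get $X\cap Y=X$, that is, $X\subseteq Y$.
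\end{proof}

At most $k$ avoiding cuts belong to nonSteiner vertices, so the family of avoiding cuts is almost laminar. We store it using Lemma~\ref{lem:store}. For each vertex $x$ we also store $c(X_x)$ and a pointer to $X_x$.

\paragraph*{Answering a query with $\Delta>0$:} Suppose $C_0$ separates $u$ and $v$. After the change, $C_0$ has capacity $\lambda_S+\Delta$, which is least among the Steiner cuts separating $u$ and $v$. By Lemma~\ref{lem:avoid}, the better of $X_u$ and $X_v$ is least among the other Steiner cuts, if there are any. We return the best of these three cuts.

Algorithm~\ref{alg:query} summarizes the query procedure, which takes $\Oh(1)$ time. This completes the proof of Theorem~\ref{thm:main}.

\begin{algorithm}[ht]
\caption{Answering query $(u,v,\Delta)$}\label{alg:query}
\begin{algorithmic}[1]
\If{$\Delta\le0$}
  \State $A\gets$ the cut at the lowest common ancestor of $u$ and $v$ in $\cT$
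  \If{$c(A)+\Delta\le\lambda_S$} \Return $(A,\ c(A)+\Delta)$
  \EndIf
\ElsIf{$C_0$ separates $u$ and $v$}
  \State \Return the cheapest of $(C_0,\ \lambda_S+\Delta)$, $(X_u,\ c(X_u))$, $(X_v,\ c(X_v))$
\EndIf
\State \Return $(C_0,\ \lambda_S)$
\end{algorithmic}
\end{algorithm}

\section{Lower Bound}\label{sec:lb}
In each family of graphs below, the vertex set and the Steiner set are fixed. So are the queried edges and their capacities. Hence the queries themselves carry no information about the graph.

\subsection{Encoding a Matrix in Single Edge Failures}
Let $p,q,h$ be positive integers with $2ph+2q\le k$, and let $M$ be a binary matrix with $ph$ rows and $q$ columns. Divide its rows into $p$ consecutive groups of $h$ rows. The $h$ entries in group $g$ and column $j$ form the \emph{segment} $(g,j)$. With $J$ denoting the all-ones matrix, put
\[
M^*=\begin{pmatrix}M&J-M\\ J-M&M\end{pmatrix}.
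\]
Whatever $M$ is, every row of $M^*$ has $q$ ones and every column has $ph$ ones.

\paragraph*{Construction of $G(M)$:} There are two Steiner vertices $s,t$, nonSteiner \emph{row vertices} $a_1,\dots,a_{2ph}$, and nonSteiner \emph{column vertices} $b_1,\dots,b_{2q}$. We add \emph{spare} vertices of both kinds so that there are $n$ vertices in all, exactly $k$ of them nonSteiner. The row vertices are divided into consecutive groups $A_1,\dots,A_{2p}$ of size $h$. Each group $A_g$ has a leader $\ell_g\in A_g$. Let $W=7qh$ and $H=(2p+1)W$. The edges are as follows.
\begin{itemize}
\item For all $i,j$, edge $(a_i,b_j)$ has capacity $1+M^*_{ij}$.
\item For all $g$, edge $(s,\ell_g)$ has capacity $W$ and edge $(\ell_g,t)$ has capacity $W-3qh$.
\item For all $j$, edge $(s,b_j)$ has capacity $2h+1$ and edge $(b_j,t)$ has capacity $3ph$.
\item \emph{Heavy} edges of capacity $H$ join each leader to the rest of its group, and join $s$ to each spare vertex.
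\end{itemize}
All capacities are positive integers of size $\Oh(k^2)$. For disjoint vertex sets $X,Y$, write $w(X,Y)$ for the total capacity between them. Each group has total capacity $3qh$ to the column vertices. Each column vertex has total capacity $3ph$ to the row vertices.

Call a Steiner cut \emph{light} if no heavy edge contributes to it. A light cut keeps all spare vertices with $s$, so it must separate $s$ and $t$. Its side containing $t$ has the form $\{t\}\cup A\cup B$, where $A$ is a union of groups and $B$ is a set of column vertices. Conversely, every such set is a light cut. Let $A'$ and $B'$ be the remaining row vertices and column vertices.

\begin{lemma}\label{lem:formula}
The light cut $\{t\}\cup A\cup B$ has capacity $2pW+2w(A,B')+(2h+1)|B|$.
\end{lemma}
\begin{proof}
A group in $A$ contributes $W$ through its edge to $s$. A group in $A'$ contributes $W-3qh$ through its edge to $t$. These contributions total $2pW-w(A',B)-w(A',B')$. The edges from $B'$ to $t$ contribute $3ph|B'|=w(A,B')+w(A',B')$. The edges between row and column vertices contribute $w(A,B')+w(A',B)$. The edges from $s$ to $B$ contribute $(2h+1)|B|$. Adding the four terms gives the formula.
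\end{proof}

\begin{lemma}\label{lem:decode}
Let $g\le p$ and $j\le q$. In every $S$-mincut of $G(M)$ after the failure of $(s,\ell_g)$, the vertex $b_j$ is on the side of $t$ if and only if segment $(g,j)$ contains a $1$.
\end{lemma}
\begin{proof}
The failure lowers the capacity of a light cut by $W$ if $A_g\subseteq A$, and leaves it unchanged otherwise. The light cut with $A=A_g$ and $B'=\emptyset$ now has capacity
\[
(2p-1)W+2q(2h+1)\le(2p-1)W+6qh<2pW .
\]
Light cuts with $A_g\not\subseteq A$ have capacity at least $2pW$, and all Steiner cuts that are not light have capacity at least $H$. So every new $S$-mincut is light and has $A_g\subseteq A$.

The new capacity of such a cut is $(2p-1)W+\sum_{i=1}^{2q}\phi_i$, where $\phi_i=2h+1$ if $b_i\in B$, and $\phi_i=2w(A,\{b_i\})$ otherwise. In particular,
\[
\phi_i\ge\min\{2h+1,\ 2w(A_g,\{b_i\})\}.
\]
Taking $A=A_g$ and choosing $B$ suitably attains all these bounds at once. Hence every $S$-mincut attains all of them.

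If segment $(g,j)$ is zero, then $2w(A_g,\{b_j\})=2h$, so $\phi_j=2h$ and $b_j\notin B$. Otherwise $2w(A,\{b_j\})\ge2w(A_g,\{b_j\})\ge2h+2$, so $\phi_j=2h+1$ and $b_j\in B$.
\end{proof}

\subsection{Reporting Cut}
We now prove Theorem~\ref{thm:lb}, treating its two terms separately.

For $k\ge4$, take $h=1$ and $p=q=\lfloor k/4\rfloor$. Each segment is then a single entry. By Lemma~\ref{lem:decode}, the answers to the $p$ fixed queries $(s,\ell_g,-W)$ determine $M$. So the $2^{pq}$ graphs $G(M)$ require distinct memory contents, and $\Omega(k^2)$ bits are necessary.

For the other term, fix $s,t\in S$. Let $r=\lfloor(n-2)/2\rfloor$, and name $2r$ of the other vertices $x_1,y_1,\dots,x_r,y_r$. For a permutation $\pi$ of $\{1,\dots,r\}$, consider the path
\[
s,\ x_{\pi(1)},\ y_{\pi(1)},\ \dots,\ x_{\pi(r)},\ y_{\pi(r)},\ t
\]
with unit capacities. If $n$ is odd, insert the unused vertex just before $t$. Each $(x_i,y_i)$ is an edge for every $\pi$. After its failure there is exactly one cut of capacity zero. This is a Steiner cut, and its side containing $s$ has $2\pi^{-1}(i)$ vertices. So the answers determine $\pi$, and $\Omega(\log r!)=\Omega(n\log n)$ bits are necessary.

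The larger of the two bounds is $\Omega(n\log n+k^2)$. This proves Theorem~\ref{thm:lb}.

\begin{remark}
The bound $\Omega(k^2)$ also holds for oracles that support only increases. Add $W$ to the capacity of $(\ell_g,t)$. Every light cut then has capacity exactly $W$ more than it has after the failure of $(s,\ell_g)$, and the best one still has capacity below $H$. So the two changes produce the same $S$-mincuts.
\end{remark}

\subsection{Reporting Cut with Access to the Graph}
To prove Theorem~\ref{thm:access}, we use long segments, so that lookups are unlikely to find their nonzero entries. Let $N=pq$ be the number of segments. Choose the segments of $M$ independently. Each is zero with probability $1/2$, and otherwise has a single $1$ in a uniformly random position.

\begin{lemma}\label{lem:direct}
Suppose a deterministic procedure adaptively reads at most $Nh/16$ entries of $M$ and then guesses which segments are zero. All of its $N$ guesses are correct with probability at most $2^{1-N/8}$.
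\end{lemma}
\begin{proof}
We may assume that no entry is read twice. Conditioned on any sequence of observations, the segments remain independent. Suppose that no $1$ has been seen in a segment and that a fraction $\rho$ of it is unread. Then the segment is nonzero with conditional probability $\rho/(1+\rho)$, and a given unread entry is $1$ with conditional probability $1/(h(1+\rho))\le1/h$. Once a $1$ has been seen, the rest of its segment is zero.

Let $Y$ be the number of ones seen. Each read finds a $1$ with conditional probability at most $1/h$, so $\mathbb E[2^Y]\le(1+1/h)^{Nh/16}\le e^{N/16}$. By Markov's inequality,
\[
\Pr[Y\ge N/4]\le e^{N/16}\,2^{-N/4}\le2^{-N/8}.
\]
Now condition on a complete sequence of observations with $Y<N/4$; this fixes the guesses. At most $N/8$ segments have had more than half of their entries read. So at least $5N/8$ segments have $\rho\ge1/2$ and no observed $1$. These segments are independent, and each is nonzero with probability between $1/3$ and $1/2$. The guesses for them are all correct with probability at most $(2/3)^{5N/8}\le2^{-N/8}$. Adding the two bounds proves the lemma.
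\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:access}]
The assumption on $T$ implies $k\ge400$. Put
\[
q=\lfloor k/4\rfloor,\qquad h=\lceil16T/q\rceil,\qquad p=\lfloor q/h\rfloor .
\]
Since $q\ge k/5$, we have $16T\le q^2$. Hence $h\le q$ and $p\ge1$. Also $2ph+2q\le k$, so $G(M)$ is defined. From $h\le32T/q$ and $p\ge q/(2h)$ we get $N\ge q^3/(64T)$. Moreover, $N\ge q\ge100$.

Fix a string $\sigma$ of at most $R$ bits. With $\sigma$ as the memory, run the $p$ queries $(s,\ell_g,-W)$ for $g\le p$, answering lookups according to $G(M)$. Stop any query that attempts more than $T$ lookups. Then guess which segments are zero by Lemma~\ref{lem:decode}, guessing arbitrarily if a query returns no cut. Each capacity in $G(M)$ depends on at most one entry of $M$. So this procedure reads at most $pT\le Nh/16$ entries. By Lemma~\ref{lem:direct}, it succeeds with probability at most $2^{1-N/8}$.

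On the other hand, for every $M$ the procedure succeeds when $\sigma$ is the memory of the oracle built for $G(M)$. There are fewer than $2^{R+1}$ strings $\sigma$. The union bound gives $1\le2^{R+1}\cdot2^{1-N/8}$. Hence $R\ge N/8-2=\Omega(k^3/T)$.
\end{proof}

The proof uses the bound $T$ only for the above queries on the graphs $G(M)$. There, the side of $t$ in any $S$-mincut has at most $k+1$ vertices. Consequently, an oracle that lists the smaller side in time linear in its size, as ours does, needs $\Omega(k^2)$ bits even when it can read the capacities of $G$.

\subsection{Two Failures}
\begin{proof}[Proof of Theorem~\ref{thm:two}]
Fix $s,t\in S$, and let $r=\lfloor(n-2)/2\rfloor$. Take two internally disjoint paths $x_0,\dots,x_{r+1}$ and $y_0,\dots,y_{r+1}$ with $x_0=y_0=s$ and $x_{r+1}=y_{r+1}=t$. Give their edges capacity $n^3$. If $n$ is odd, attach the unused vertex to $s$ with the same capacity. For $1\le i,j\le r$, add an edge $(x_i,y_j)$ of arbitrary capacity $Q_{ij}\in\{1,\dots,n\}$. These last edges have total capacity less than $n^3$.

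For $0\le i,j\le r$, let $(x_i,x_{i+1})$ and $(y_j,y_{j+1})$ fail. The remaining edges of capacity $n^3$ form two connected components, one containing $s$ and the other $t$. The cut between these components is the unique $S$-mincut. Its capacity is
\[
f(i,j)=\sum_{a\le i,\ b>j}Q_{ab}+\sum_{a>i,\ b\le j}Q_{ab}.
\]
For $1\le i,j\le r$, it follows that
\[
f(i-1,j)+f(i,j-1)-f(i,j)-f(i-1,j-1)=2Q_{ij}.
\]
So the answers determine $Q$. There are $n^{r^2}$ choices of $Q$, and therefore $\Omega(n^2\log n)$ bits are necessary.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
A single edge Sensitivity Oracle for Steiner mincut in weighted graphs needs $\Theta(n\log n+(n-|S|)^2)$ bits, and this space suffices for optimal query time. The only quadratic cost comes from how the cuts needed for nonSteiner vertices divide the other nonSteiner vertices.

Two questions remain. First, our lower bound $\Omega(k^2)$ uses changes of size $\Theta(k)$, whereas unit changes need only linear space \cite{BP22}. How does the optimal space grow with a bound on $|\Delta|$? Second, we have shown only that the oracle can be built in polynomial time. Can it be built with $\Oh((k+1)\operatorname{polylog}n)$ maximum flow computations, in addition to one Gomory--Hu tree?

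\end{document}
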